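# Knots and Ergodicity in Three and Four Dimensional Causal Dynamical Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambjørn, Jurkiewicz and Loll proposed local moves for triangulated space-times with a time slicing. Monte Carlo studies of causal dynamical triangulations use these moves and rely on their ergodicity.

In this paper we prove that the moves are ergodic in dimension 3 and are not ergodic in dimension 4. For every spatial topology, the 4-dimensional causal triangulations fall into infinitely many classes. The obstruction is a cyclic system of knotted arcs in vertex links. Ergodicity cannot be restored by adding finitely many moves that replace a ball by a ball in each time slab.

**Contents**

1. Introduction
2. Causal triangulations and their moves
3. Ergodicity in dimension 3
4. Knots, locks, and the main theorem
5. On invariance of locks
6. Concluding remarks

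## 1 Introduction

Pachner's theorem [Pa] relates any two triangulations of a closed PL manifold by local moves taken from a finite list. In topology it is used to show that state sums are invariants. In simplicial quantum gravity it is used to show that a Markov chain on triangulations is *ergodic*, that is, able to reach every configuration [GV].

Causal dynamical triangulations restrict the sum over geometries to triangulations that are sliced by a discrete time. General Pachner moves destroy the slicing. Ambjørn, Jurkiewicz and Loll [AJL, §7] therefore gave five moves in dimension 3, stated their belief that these are ergodic, and proposed analogous moves in dimension 4. The numerical study of the model, surveyed in [Lo, AL], rests on these moves. Ergodicity is among the stated requirements on the algorithm [G, §6.2], [BGL, §2.1]. We know of no earlier proof or counterexample in either dimension.

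The closest earlier results are the following. Nabutovsky and Ben-Av [NB] showed that for some 4-manifolds the number of Pachner moves needed has no computable bound, although a sequence always exists. Dougherty, Faber and Murphy [DFM] found a triangulated 3-sphere that admits no Pachner move except vertex insertion. Durhuus and Jonsson [DJ] encoded a time slab by its two-colored midsection, and the "shadows" used below are the monochromatic components of that complex. Knots with few edges are a classical obstruction to shellability and related properties [Li1, HZi, BZ].

In this paper we settle the ergodicity question in both dimensions.

- In dimension 3 the moves are ergodic, for every closed surface (Theorem 3.3.1).
- In dimension 4 they have infinitely many classes, for every closed 3-manifold. The same holds for any set of moves of bounded size that replace balls by balls in each slab (Main Theorem 4.2.2).

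No bound is placed on the volume or on the number of vertices along the way. The second statement covers the space-times $S^3\times S^1$ and $T^3\times S^1$ used in simulations.

The method resembles that of Carter, Kauffman and Saito [CKS]. To prove that a state sum is invariant, they read a 4-dimensional triangulation from cross sections of a dual complex with two kinds of edges. They factored the moves into simpler ones and checked invariance on these lower dimensional diagrams. Here the two colors are two consecutive times. In dimension 3 the diagrams are graphs on a surface, and we factor their isotopies into moves. In dimension 4 the diagrams contain knots, and we check that the moves preserve them.

Section 2 reviews the model, and Section 3 treats dimension 3. In Section 4 we define the knots, state the main theorem, and construct the examples. Invariance is proved in Section 5, first for the standard moves and then for general ball moves. Sections 4 and 5 do not depend on Section 3.

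## 2 Causal triangulations and their moves

We work in the PL category and use the standard facts on balls, cones and collars from [RS]. A simplex is identified with its vertex set, and $*$ denotes the join. Let $M$ be a closed connected manifold of dimension $d-1$, where $d=3$ or $4$.

**2.1 Slabs.** We follow [AJL, DJ].

**2.1.1 Definition (slab).** A *slab* is a PL triangulation $W$ of $M\times[0,1]$ by a simplicial complex, with two properties:

1. Every vertex lies in $M\times 0$ (and is *red*) or in $M\times 1$ (and is *blue*).
2. Every simplex whose vertices have one color lies in $\partial W$.

Simplices of one color are *spacelike*, and the others are *timelike*.

**2.1.2 Definition (causal triangulation).** Fix $T\ge3$. A *causal triangulation* is a triangulation $K$ of $M\times\mathbb R/T\mathbb Z$ in which each $M\times[t,t+1]$, $t\in\mathbb Z$, is a subcomplex and a slab. Its *slices* are the subcomplexes $K_t=M\times t$. We write $\mathcal C(M,T)$ for the set of causal triangulations up to time-preserving isomorphism.

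For example, let $J$ be a triangulation of $M$ with ordered vertices. The *product slab* $J\times I$ consists of the simplices
$$\{x_0,\dots,x_i\}\times0\ \cup\ \{x_i,\dots,x_k\}\times1,\qquad (x_0<\dots<x_k)\in J,$$
and their faces. A cyclic stack of $T$ copies is a *product triangulation*.

**2.2 The moves.** Let $A$ be a simplex of $K$. Let $B$ be a nonempty vertex set that is disjoint from $A$ and is not a simplex of $K$. If $\#B=1$, then $B$ is a new vertex and $\partial B$ is omitted from joins.

**2.2.1 Definition (standard moves).** The move $(A\to B)$ is defined in two cases.

- *Timelike moves.* The sets $A$ and $B$ lie in one slab, each contains both colors, and $\#A+\#B=d+2$. The star of $A$ is $A*\partial B$, and it is replaced by $\partial A*B$.
- *Spacelike moves.* The sets $A$ and $B$ lie at one time $t$, and $\#A+\#B=d+1$. The star of $A$ is the suspension of $A*\partial B$ from a vertex at time $t+1$ and a vertex at time $t-1$. It is replaced by the suspension of $\partial A*B$.

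These are the moves of [AJL, §7]. There they are named by numbers of top simplices, as in the table, together with their inverses.

| | spacelike | timelike |
|---|---|---|
| $d=3$ | $(2,6)$, $(4,4)$ | $(2,3)$ |
| $d=4$ | $(2,8)$, $(4,6)$ | $(2,4)$, $(3,3)$ |

In each slab that it changes, a standard move has the form
$$A*\partial B*C\ \longrightarrow\ \partial A*B*C,\tag{1}$$
where $C$ is empty or is one vertex. The simplices lost are those containing $A$, and the simplices gained are those containing $B$. Stellar subdivision at $A$ before the move and at $B$ after it give the same complex. In particular, the moves preserve $\mathcal C(M,T)$.

**2.3 Shadows.** For a vertex $v$ of a slab $W$, put $H_v=\mathrm{lk}(v,W)$. This is a $(d-1)$-ball, and $\partial H_v$ is the subcomplex spanned by the vertices of the same color as $v$.

**2.3.1 Definition (shadow).** The *shadow* $F_\sigma$ of a spacelike simplex $\sigma$ is the subcomplex of $\mathrm{lk}(\sigma,W)$ spanned by the vertices of the other color.

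**2.3.2 Lemma.** *The shadow of a vertex is contractible. If $Q\subset W$ is a subcomplex that is a $d$-ball and $v\in Q$, then the shadow of $v$ computed in $Q$ is contractible as well.*

*Proof.* Let $Q$ be $W$ or such a ball, and suppose that $v$ is red. The spacelike simplices of $Q$ lie in $\partial W$, hence in $\partial Q$. So $\mathrm{lk}(v,Q)$ is a ball whose red subcomplex lies in its boundary. The complement of the red subcomplex is therefore contractible. It deformation retracts along join lines to the blue subcomplex. $\Box$

## 3 Ergodicity in dimension 3

In this section $d=3$. We use three known facts.

- **(F1)** Two triangulations of a disc that agree on the boundary are related by Pachner moves that leave the boundary fixed [Ca]. See also [CKS, §7.3].
- **(F2)** Homotopic PL homeomorphisms of a closed surface are PL isotopic [E].
- **(F3)** Given an open cover of a closed PL manifold, a PL homeomorphism that is PL isotopic to the identity is a finite product of PL homeomorphisms, each supported in a member of the cover [HZe].

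**3.1 Fine slabs and dual graphs.** The shadow of a spacelike triangle is a vertex, called its *apex*. The shadow of a spacelike edge is a simple path, perhaps a single vertex, joining the apexes of the two adjacent triangles.

**3.1.1 Lemma.** *Stellar subdivision of $K$ at a spacelike triangle or edge is a product of standard moves.*

*Proof.* For a triangle this is the $(2,6)$ move. Let an edge $xy$ have the cycle $z,u_1,\dots,u_k,z',w_l,\dots,w_1$ as its link, where $z,z'$ lie in the slice. Subdivide $xyz$ by a new vertex $o$. Perform $(xyu_i\to ou_{i+1})$ for $i=1,\dots,k-1$, then the same moves with the $w_i$, and finally $(xy\to oz')$. Each move joins $o$ to a vertex not yet adjacent to it, so each is allowed. The result is the subdivision at $xy$. $\Box$

Subdivision at $\sigma$ gives the new vertex the shadow $F_\sigma$. The old vertices of that slice keep their shadows.

**3.1.2 Definition (fine slab).** A slab is *fine at its red slice* if the shadow of every red vertex is a simplex. Fineness at the blue slice is defined in the same way.

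**3.1.3 Lemma.** *Let $W$ be fine at its red slice $L$, and let $J$ be its blue slice. Then every red edge has a simplex as its shadow. There is a PL homeomorphism $f:|J|\to|L|$ that carries the cell dual to each simplex $\beta$ of $J$ onto $F_\beta$. It is homotopic in $W$ to the inclusion of $|J|$.*

*Proof.* A blue triangle has only one apex. So for a red edge $xy$, the simplex $F_x\cap F_y$ has dimension at most 1. It contains the path $F_{xy}$, which proves the first claim.

Different blue triangles have different apexes. If a vertex $x$ lies on the paths $F_e$ and $F_{e'}$ of two blue edges, then $F_x$ is a triangle containing $e$ and $e'$, and $x$ is its apex. Thus the paths $F_e$ form an embedded copy $G$ of the graph dual to $J$.

The apex of a red triangle changes across a red edge exactly when that edge lies in some $F_e$. It then changes from one end of $e$ to the other. Hence the triangles with apex $u$ form a surface bounded by the circle $\bigcup_{e\ni u}F_e$. A vertex or edge of $F_u$ that is not on this circle has shadow $\{u\}$, so it lies in the surface. The surface is therefore $F_u$, and it is a disc by Lemma 2.3.2. Extend the identification of the graphs over these discs to obtain $f$.

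The cell dual to $\beta$ and its image both lie in the closed star of $\beta$ in $W$. These stars are contractible and are nested in the same way as the dual cells. So the homotopy can be built cell by cell. $\Box$

We call the labeled family $(F_\beta)$ the *pattern* of the slab, and $G$ its *graph*. The complexes $L$ and $J$ together with the pattern determine $W$.

**3.1.4 Lemma.** *Both slabs adjacent to a slice $L$ can be made fine at $L$, by moves that change no other slab and no other slice.*

*Proof.* Color $L$ red. We make one slab fine using only subdivisions of $L$ and timelike moves in that slab. By Lemma 3.1.3 such steps preserve fineness on the other side, so the two slabs can be treated in turn.

Let $c$ be the total number of simplices in those shadows of red vertices that are not simplices. Suppose that $F_v$ is not a simplex. We make two preparations that do not change $c$.

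First suppose that a red edge $xy$ has shadow $u_1\cdots u_k$ with $k\ge3$. Subdivide the adjacent triangle with apex $u_1$ by a vertex $o$, and perform $(xyu_1\to ou_2)$. This shortens $F_{xy}$, and the new red vertex and edges have simplices as shadows. By repetition, all red edges have simplices as shadows.

Next subdivide every red edge at $v$. Now each red neighbor $y$ of $v$ has $F_y=F_{vy}$, which is a vertex or an edge. Each edge of $\partial H_v$ has a single vertex as its shadow.

The contractible complex $F_v$ lies in the interior of the disc $H_v$. There are two cases.

*Case 1: $F_v$ contains a triangle.* Then some edge $uu'$ lies in exactly one triangle $uu'u''$ of $F_v$. The other triangle of $H_v$ on this edge is $uu'y$ with $y$ red, and $F_y=uu'$. So the move $(vuu'\to yu'')$ is allowed. It makes $F_y$ a triangle and removes two simplices from $F_v$.

*Case 2: $F_v$ is a tree.* Let $u$ be a leaf, with neighbor $u'$. The link of $u$ in $H_v$ is a cycle $u',y_0,\dots,y_k$ in which all $y_i$ are red. The edges $y_iy_{i+1}$ lie in $\partial H_v$. Hence these edges, and the vertices $y_i$ with $0<i<k$, have shadow $\{u\}$. We may therefore perform
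$$(vuy_{i-1}\to u'y_i)\quad(i=1,\dots,k-1),\qquad\text{then}\qquad(uv\to u'y_{k-1}y_k).$$
Afterwards each $F_{y_i}$ is the edge $uu'$, and $F_v$ has lost $u$ and $uu'$.

In both cases the other red vertices keep their shadows, so $c$ decreases. The lemma follows by induction. $\Box$

**3.2 Moving the dual graph.** Suppose now that both slabs adjacent to $L$ are fine at $L$. Then $|L|$ carries two patterns.

**3.2.1 Lemma.** *Standard moves can replace $L$ by any subdivision $L'$, keeping both patterns.*

*Proof.* By Lemma 3.1.1 we can subdivide the edges of $L$ as they are subdivided in $L'$. It remains to retriangulate the triangles of $L$, one at a time, relative to their boundaries. Within such a triangle the apex above and the apex below are constant. So the Pachner moves given by (F1) are spacelike moves.

These moves duplicate no simplex elsewhere in the slice. Indeed, the other triangles of $L$ are linearly subdivided at that stage, so a simplex of one of them whose vertices lie on a common side is contained in that side. $\Box$

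**3.2.2 Lemma.** *Let $h$ be a PL homeomorphism of $|L|$ that is homotopic to the identity. Standard moves can subdivide $L$ and replace one pattern by its image under $h$, keeping the other pattern.*

*Proof.* Let $G$ be the graph of the pattern to be moved. Let $D\subset F_u$ be a disc that meets $G$ exactly in an arc $\alpha\subset\partial D$. Assume one of the following:

- (a) $\alpha$ lies in the interior of an edge $F_{uw}$ of $G$.
- (b) $\alpha$ contains exactly one vertex $F_{uu'w}$ of $G$, in its interior.

A *push* transfers $D$ from $F_u$ to $F_w$. In case (b) the vertex of $G$ slides along $F_{uu'}$ to the end of $\alpha$. The inverse of a push is a push, and so is its image under a PL homeomorphism.

We first realize a push by moves. By Lemma 3.2.1 we may assume that $D$ and $\alpha$ are subcomplexes. In case (b), let $y_0,\dots,y_k$ be the path $\alpha\cap F_{uu'}$, starting at the vertex of $G$. Perform $(y_iuu'\to y_{i+1}w)$ for $i=0,\dots,k-1$. These moves are allowed because $y_1,\dots,y_k$ had shadow $uu'$.

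In both cases we now have $\alpha\subset F_{uw}$, and every simplex of $D$ not in $\alpha$ has shadow $\{u\}$. Shell $D$ so as to sweep $\alpha$ across it, through embedded arcs with the same ends. Each step crosses one triangle $xyz$. It either replaces $yz$ by $yx\cup xz$, or replaces $yx\cup xz$ by $yz$. These steps are the timelike moves $(yzu\to xw)$ and $(xu\to yzw)$. They are allowed because $x$, respectively $yz$, still has shadow $\{u\}$. The result is the fine slab with the pushed pattern.

Write $P\sim P'$ if two patterns are related by pushes, and let $P$ be the given pattern. For each point $x\in|L|$, at most two pushes give a pattern $P_x$ whose graph misses $x$. The complements of these graphs form an open cover. By (F2) and (F3), $h=h_1\cdots h_r$, where each $h_i$ is supported in a component of one such complement. So $h_i$ preserves some $P_x$, and
$$h_iP\sim h_iP_x=P_x\sim P.$$
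Applying $h_1\cdots h_{i-1}$ gives $h_1\cdots h_iP\sim h_1\cdots h_{i-1}P$. Hence $hP\sim P$. $\Box$

**3.3 Ergodicity.** We now compare two triangulations one slab at a time.

**3.3.1 Theorem.** *For every closed connected surface $M$ and every $T\ge3$, any two elements of $\mathcal C(M,T)$ are related by standard moves.*

*Proof.* Let $K,K'\in\mathcal C(M,T)$. By Lemmas 3.1.4 and 3.2.1 we can make $K_0$ and $K'_0$ isomorphic. Identify them.

Suppose that $K$ and $K'$ have been identified over $[0,t-1]$, where $1\le t\le T-1$. In both, make the two adjacent slabs fine at time $t$. Lemma 3.1.3 gives homeomorphisms $f:|K_{t-1}|\to|K_t|$ and $f':|K_{t-1}|\to|K'_t|$. By Lemma 3.2.1 we may subdivide until $f'f^{-1}$ is a simplicial isomorphism. It matches the patterns, so the identification extends over $[0,t]$.

After the step $t=T-1$ only the last slabs differ, and both are fine at time $T-1$. Their patterns are given by homeomorphisms $g,g':|K_0|\to|K_{T-1}|$. Since $K$ and $K'$ triangulate the product $M\times S^1$, both $g$ and $g'$ are homotopic to the map obtained by passing through the first $T-1$ slabs. So $g'g^{-1}$ is homotopic to the identity. Lemma 3.2.2 makes the last patterns equal, and Lemma 3.2.1 then makes $K$ and $K'$ equal. $\Box$

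**3.4 Summary: from dimension 3 to dimension 4.** The essential step above was to shrink the shadow $F_v$ inside the disc $H_v$. In dimension 4 the link $H_v$ is a 3-ball, and arcs in it can be knotted. We will see that such a knot prevents a timelike edge from being removed while two other edges are present. A cycle of these conditions prevents the removal altogether.

## 4 Knots, locks, and the main theorem

From now on $d=4$. The *knot type* of a properly embedded arc in a 3-ball is the PL homeomorphism type of the pair. It is *trivial* if the arc is parallel to the boundary.

**4.1 Knots at timelike edges.** In a slab, let $v,a,b$ be distinct vertices of one color. Let $u$ be a vertex of the other color such that $ua$ and $ub$ are edges. Thus $a,b\in F_u$.

**4.1.1 Definition.** Choose a simple edge path from $a$ to $b$ in $F_u$. If it misses $v$, let $\kappa(v,u;a,b)$ be the trivial knot. Otherwise let $r,v,s$ be consecutive vertices of the path. Then $ru\cup us$ is a properly embedded arc in $H_v$, and $\kappa(v,u;a,b)$ is its knot type.

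In particular, if $\kappa(v,u;a,b)$ is nontrivial, then $uv$ is an edge.

**4.1.2 Lemma.** *The knot type does not depend on the path.*

*Proof.* We may assume that $v\in F_u$. Let $X\subset F_u$ be spanned by the vertices other than $v$, and put $\Lambda=\mathrm{lk}(v,F_u)$. Then $F_u=X\cup(v*\Lambda)$, and the two pieces meet in $\Lambda$. Since $F_u$ is contractible, the Mayer–Vietoris sequence shows that $\Lambda\to X$ is a bijection on components. Note also that $\Lambda\subset\partial H_v$ and $u*\Lambda\subset H_v$.

Suppose that $a$ and $b$ lie in one component of $X$, and that the path passes through $v$. Then $r$ and $s$ are joined by a simple path in $\Lambda$. The cone on it from $u$ is a disc in $H_v$, which shows that the arc is trivial.

Otherwise every path passes through $v$. The vertices $r$ and $s$ lie in two different components of $\Lambda$, determined by $a$ and $b$. Moving $r$ along an edge $rr'$ of $\Lambda$ changes the arc by an isotopy across the triangle $urr'$. The same holds for $s$. $\Box$

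**4.2 Locks.** We arrange these knots in a cycle.

**4.2.1 Definition (locks and ball moves).** Let $n\ge4$ be even. A *lock of length $n$* consists of $2n$ distinct vertices of a slab, two at each *level* $i\in\mathbb Z/n$, such that:

1. The vertices at even levels are red, and those at odd levels are blue.
2. Any two vertices at consecutive levels are joined by an edge.
3. If $v$ is at level $i$, $u$ is at level $i+1$, and $a,b$ are the vertices at level $i+2$, then $\kappa(v,u;a,b)$ is nontrivial.

A *ball move of size $m$* on a slab replaces $W=R\cup Q$ by a slab $\widetilde W=R\cup\widetilde Q$. Here $Q$ and $\widetilde Q$ are 4-balls with at most $m$ four-simplices, $R$ is the union of the remaining 4-simplices, and $R\cap Q=R\cap\widetilde Q$. The vertices of $R$ keep their colors. A ball move on a causal triangulation performs at most one such replacement in each slab, and must yield an element of $\mathcal C(M,T)$.

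By (1), the standard moves are ball moves of size 4.

**4.2.2 Main Theorem.** *Let $M$ be a closed connected 3-manifold and let $T\ge3$.*

1. *The standard moves divide $\mathcal C(M,T)$ into infinitely many classes. Triangulations with a lock exist, and none of them can be reached from a product triangulation.*
2. *For every $m$, the ball moves of size $m$ divide $\mathcal C(M,T)$ into infinitely many classes.*

We construct locks next. The proof is completed in Section 5.

**4.3 Construction of locks.** The construction uses coning operations whose size grows with the knot.

**4.3.1 Lemma (coning).** *Let $Q$ be a subcomplex of a slab $W$. Suppose that $Q$ is a 4-ball that meets the red slice in a 3-ball $D$, and put $E=\mathrm{cl}(\partial Q-D)$. Replace $Q$ by $v*E$, where $v$ is a new red vertex. The result is a slab with $H_v=E$. It is homeomorphic to $W$ by a map that is the identity outside $Q$. The same holds with the colors exchanged.*

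*Proof.* The complex $E$ is a 3-ball with $\partial E=\partial D$. It contains the intersection of $Q$ with $\mathrm{cl}(W-Q)$ and with the blue slice. The identity of $E$ extends to a homeomorphism $Q\to v*E$ that carries $D$ to $v*\partial D$. The red simplices of $E$ are those of $\partial D$. So the new spacelike simplices lie in $v*\partial D$, which is in the boundary. $\Box$

**4.3.2 Proposition.** *For every nontrivial knot type $k$ and every even $n\ge4$, some element of $\mathcal C(M,T)$ contains a lock of length $n$ all of whose knots are $k$.*

*Proof.* We proceed in four steps.

*Step 1: a system of barbells.* Take $2n$ symbols, with levels and colors as in Definition 4.2.1. Fix a triangulation $J_0$ of $M$ and a tetrahedron $\Delta$ of $J_0$.

In the interior of $\Delta$ choose $4n$ disjoint balls $O(v,u)$, one for each pair with $u$ at the level following that of $v$. For each $u$, let $a,b$ be the symbols at the next level and $v,v'$ those at the previous level. Join $O(u,a)$ to $O(u,b)$ by an arc that passes once through $O(v,u)$ and once through $O(v',u)$, and has knot type $k$ inside each of these two balls. Choose the arcs to be disjoint and to meet the balls nowhere else.

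Let $V_u$ be the union of $O(u,a)$, $O(u,b)$ and a thin tube about the arc. Then each $V_u$ is a 3-ball. Two such balls meet only if their levels are consecutive, and their boundaries are transverse. For $u$ at the level following $v$, the intersection $V_v\cap V_u$ is a solid cylinder with two properties:

- (i) Its core is an arc of type $k$ in $V_v$, and its two end discs form its intersection with $\partial V_v$.
- (ii) It separates $V_u$, with $V_u\cap V_a$ on one side and $V_u\cap V_b$ on the other.

Subdivide $J_0$, in the interior of $\Delta$ only, to a triangulation $J$ in which all these balls and cores are subcomplexes. Form the product slab $J\times I$.

*Step 2: coning.* Put
$$V_x^\sharp=(V_x\times1)\cup(\partial V_x\times I)\quad(x\text{ red}),\qquad V_x^\sharp=(V_x\times0)\cup(\partial V_x\times I)\quad(x\text{ blue}).$$
This is $V_x$ with an outer collar. For a nonempty intersection $Y=V_x\cap V_y$, put
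$$Y_x=V_x^\sharp\cap(Y\times I),\qquad Y_y=V_y^\sharp\cap(Y\times I).$$
The set $Y_x$ is $Y$ with a collar attached along $Y\cap\partial V_x$, so it is a 3-ball. The balls $Y_x$ and $Y_y$ are complementary in $\partial(Y\times I)$. Call their common boundary $\Sigma_{xy}$.

For each red $x$, apply Lemma 4.3.1 to $V_x\times I$ and call the new vertex $x$.

For each blue $y$, let $Q_y$ be obtained from $V_y\times I$ by replacing each $Y\times I$, where $Y=V_x\cap V_y$, by $x*Y_x$. This is a subcomplex of the current slab. The identity of $Y_x$ extends to a homeomorphism $Y\times I\to x*Y_x$ that carries $Y_y$ to $x*\Sigma_{xy}$. Hence $Q_y$ is a 4-ball, and it meets the blue slice in $V_y\times1$. The rest of its boundary is $V_y^\sharp$ with each $Y_y$ replaced by $x*\Sigma_{xy}$.

Different balls $Q_y$ meet only in red cone points. So we may apply Lemma 4.3.1 to each $Q_y$ in turn, calling the new blue vertex $y$. In the link of a red $x$ this replaces $Y_x$ by $y*\Sigma_{xy}$. The resulting slab $W$ therefore satisfies, for $x$ of either color,
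$$H_x=V_x^\sharp\ \text{ with each }Y_x\text{ replaced by }y*\Sigma_{xy}.\tag{2}$$

*Step 3: the knots.* By (2), vertices at consecutive levels are adjacent. Also by (2), the shadow $F_u$ is a copy of $V_u$ in which each $Y=V_u\cap V_y$ is replaced by the cone from $y$ on $Y\cap\partial V_y$.

Let $v,u,a,b$ be as in Definition 4.2.1, and put $Y=V_v\cap V_u$. By (i) and (ii), every simple path from $a$ to $b$ in $F_u$ enters $v$ from one end disc of $Y_v$ and leaves to the other. By the proof of Lemma 4.1.2, we may take $r$ and $s$ to be the centers of these discs.

The arc $ru\cup us$ is trivial in the ball $u*\Sigma_{vu}$. The core of the cylinder $Y_v$ is trivial in $Y_v$ and has the same ends. So the identity of $\Sigma_{vu}$ extends to a homeomorphism between these two ball pairs. Extend it over the other cones in (2) in any way, and by the identity elsewhere. This identifies $(H_v,\,ru\cup us)$ with the pair in (i) with a collar added. Thus $\kappa(v,u;a,b)=k$.

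*Step 4: the other slabs.* In the product triangulation built on $J_0$, replace one slab by $W$. Each boundary slice of $W$ is $J_0$ with $\Delta$ replaced by a triangulated ball $\Delta'$, where $\partial\Delta'=\partial\Delta$. In the adjacent slab, replace the unique 4-simplex $\Delta*w$ by $\Delta'*w$. The homeomorphisms from Lemma 4.3.1 extend over these cones, so the result lies in $\mathcal C(M,T)$. $\Box$

## 5 On invariance of locks

In 5.1 we prove part (1) of the Main Theorem by a direct argument. In 5.2 we prove part (2) using double branched covers.

**5.1 Invariance under the standard moves.** We first follow a single knot through a move.

**5.1.1 Lemma.** *If $ua$ and $ub$ are edges both before and after a standard move, then the move does not change $\kappa(v,u;a,b)$. In particular, if this knot is nontrivial, then the edge $uv$ survives.*

*Proof.* We may assume that the move changes the slab, so that it has the form (1). We first find a path from $a$ to $b$ that lies in $F_u$ both before and after the move. Reversing the move if necessary, assume that $\#A\ge\#B$. Then $\#A\ge3$.

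Take a path in $F_u$ before the move. An edge $xy$ of this path is lost from $F_u$ only if $A=uxy$. In that case the move is timelike and $\#B=3$. So $B$ has a vertex $z$ of the same color as $x$ and $y$. The triangles $uxz$ and $uzy$ are present both before and after the move. Replace $xy$ by $xz\cup zy$, and extract a simple path.

Use this common path to compute both knots. If it misses $v$, both are trivial. Otherwise the triangles $vru$ and $vus$ are present in both slabs, so they contain neither $A$ nor $B$.

Let $W^*$ be the common stellar subdivision of the two slabs from 2.2. Up to the name of a vertex, the link of $v$ in $W^*$ is a subdivision of the link of $v$ in either slab. The arc $ru\cup us$ is left intact by both subdivisions. Hence the two ball pairs are homeomorphic. $\Box$

**5.1.2 Lemma.** *A standard move carries a lock to a lock with the same vertices and the same knots.*

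*Proof.* Suppose that an edge of the lock between levels $i$ and $i+1$ is lost. By Lemma 5.1.1 an edge between levels $i+1$ and $i+2$ is lost. For the same reason an edge between levels $i+2$ and $i+3$ is lost. Since $n\ge4$, the first and third of these edges are disjoint. But every lost simplex contains $A$, which is a contradiction.

So no edge of the lock is lost, and Lemma 5.1.1 shows that the knots are unchanged. $\Box$

*Proof of Main Theorem 4.2.2 (1).* The knot types that occur in locks of $K$ form a finite set. Since the moves are reversible, Lemma 5.1.2 shows that this set depends only on the class of $K$. By Proposition 4.3.2 every nontrivial knot type occurs for some $K$. So there are infinitely many classes.

In a product slab the shadow of $x\times1$ is a cone with vertex $x\times0$, and the shadow of $x\times0$ is a cone with vertex $x\times1$. Deleting any other vertex leaves such a cone connected. In a lock, each of the two vertices at the level before $u$ separates $a$ from $b$ in $F_u$. So a product triangulation has no lock, and by Lemma 5.1.2 neither does any triangulation in its class. $\Box$

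**5.2 Invariance under ball moves.** A general ball move need not preserve knot types, but we will show that it preserves large prime factors of their determinants. Recall that $\det\kappa$ is the order of the first homology group of the double cover of the ball branched along the arc. It is finite and odd, and for odd $p$ the $(2,p)$ torus knot has determinant $p$ [Li2].

Fix $m$, a prime $p>81^m$, and a ball move $W=R\cup Q\to\widetilde W=R\cup\widetilde Q$ of size $m$. Objects belonging to $\widetilde W$ carry a tilde.

Following [DJ], let $N$ be the *midsection* of $W$. It consists of the points whose blue barycentric coordinates sum to $1/2$. It is a closed 3-manifold with a cell $\sigma\times\beta$ for each timelike simplex $\sigma*\beta$, where $\sigma$ is red and $\beta$ is blue.

We regard each vertex shadow $F_x$ as the subcomplex $x\times F_x$ of $N$. Shadows of different vertices of the same color are then disjoint. If $x$ and $y$ have different colors, their shadows meet only when $xy$ is an edge, and then only in its midpoint $[xy]$.

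Let $Z\subset N$ and $\widetilde Z\subset\widetilde N$ be the midsections of $Q$ and $\widetilde Q$.

**5.2.1 Lemma.**

1. *$Z$ and $\widetilde Z$ are 3-balls with the same boundary, and $N-\operatorname{int}Z=\widetilde N-\operatorname{int}\widetilde Z$. On this common part $F_x$ and $\widetilde F_x$ agree.*
2. *$F_x\cap Z$ and $\widetilde F_x\cap\widetilde Z$ are empty or contractible. If $F_x\not\subset Z$, then $x\in R$, and one of these sets is empty exactly when the other is.*
3. *If $xy$ is a timelike edge of both slabs, then $[xy]\in Z$ exactly when $[xy]\in\widetilde Z$.*

*Proof.* The spacelike simplices of $Q$ lie in $\partial Q$. Their complement in $Q$ is therefore a contractible manifold, and it is homeomorphic to $Z\times(0,1)$. So $Z$ is a compact contractible 3-manifold, and hence a ball by Perelman's theorem [MT]. The same holds for $\widetilde Z$. The common part is the midsection of $R$, and the common boundary is the midsection of $R\cap Q=R\cap\widetilde Q$. This proves (1).

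The set $F_x\cap Z$ is the shadow of $x$ computed in $Q$, so Lemma 2.3.2 applies to it. The remaining statements follow from $R\cap Q=R\cap\widetilde Q$. $\Box$

By a *double cover branched at a point* of a compact polyhedron, we mean a double cover of the complement of that point, compactified by one point.

**5.2.2 Lemma.** *Let $F$ be a contractible subcomplex of a union of at most $m$ tetrahedra. Every double cover $\widehat F$ of $F$ branched at a vertex $u$ is $\mathbb F_p$-acyclic.*

*Proof.* The transfer sequence
$$0\to C_*(F,u;\mathbb F_2)\to C_*(\widehat F,u;\mathbb F_2)\to C_*(F,u;\mathbb F_2)\to0$$
shows that $\widehat F$ is $\mathbb F_2$-acyclic. Hence it is $\mathbb Q$-acyclic.

The three boundary matrices of $\widehat F$ have at most $12m$, $8m$ and $2m$ columns, of lengths $\sqrt2$, $\sqrt3$ and $2$ respectively. By Hadamard's inequality all their minors have absolute value at most $81^m$. So the ranks over $\mathbb F_p$ equal the ranks over $\mathbb Q$. $\Box$

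Suppose that $\kappa=\kappa(v,u;a,b)$ is represented by an arc $ru\cup us$. In the double cover of $H_v$ branched along this arc, let $\widehat F_v$ be the preimage of $F_v$. The arc meets $F_v$ only in $u$, which is the point $[uv]$ of $N$. So $\widehat F_v$ is a double cover of $F_v$ branched at $[uv]$.

The deformation retraction of $\operatorname{int}H_v$ to $F_v$ along join lines lifts to the cover, simplex by simplex. Therefore
$$p\mid\det\kappa\iff H_1(\widehat F_v;\mathbb F_p)\neq0.\tag{3}$$
By Lemma 5.2.2, $p\mid\det\kappa$ implies that $F_v\not\subset Z$.

**5.2.3 Lemma.** *Suppose that none of $F_v,F_u,F_a,F_b$ is contained in $Z$, and that $ua$ and $ub$ are edges of both $W$ and $\widetilde W$. If $p$ divides $\det\kappa(v,u;a,b)$ in $W$, then it does so in $\widetilde W$. In particular, $uv$ is an edge of $\widetilde W$.*

*Proof.* We show that the two branched covers agree away from $Z$, and that their parts over $Z$ do not affect homology mod $p$.

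*Step 1: monodromy as an intersection number.* In Steps 1 and 2, chains are PL and have coefficients in $\mathbb F_2$. Let $c$ be a 1-cycle in $F_v-[uv]$. Choose a 2-chain $S$ in $F_v$ with $\partial S=c$. Choose a 1-chain $\gamma$ in $F_a\cup F_u\cup F_b$ whose boundary is a point of $F_a$ plus a point of $F_b$. Neither chain meets the boundary of the other, so their intersection number $S\cdot\gamma$ in $N$ is defined.

This number does not depend on $\gamma$. Indeed, $F_a$ and $F_b$ are connected and miss $S$, while $F_a\cup F_u\cup F_b$ is contractible and misses $c$.

Take $\gamma$ to be the path of Definition 4.1.1. It meets $F_v$ only in $[uv]$. A neighborhood of $[uv]$ in $(N,F_v,\gamma)$ and a neighborhood of $u$ in $(H_v,F_v,ru\cup us)$ are both cones on the triple
$$\big(\mathrm{lk}(uv,W),\ \mathrm{lk}(u,F_v),\ \{r,s\}\big).$$
So $S\cdot\gamma$ is the mod 2 linking number of $c$ with the arc in $H_v$. This is the monodromy of $\widehat F_v$ along $c$.

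The same formula holds in $\widetilde W$. If some path from $a$ to $b$ in $\widetilde F_u$ misses $v$, then all the intersection numbers there are zero.

*Step 2: the intersection numbers agree outside $Z$.* Let $c$ lie in $F_v-Z-[uv]$. The part of $S$ in $Z$ has its boundary in $F_v\cap\partial Z$. This cycle bounds in $\widetilde F_v\cap\widetilde Z$ by Lemma 5.2.1 (2). So there is a chain $\widetilde S$ in $\widetilde F_v$ that has boundary $c$ and agrees with $S$ outside $Z$.

Let $\Gamma$ be the union of $F_u$ with $F_a$ if $[ua]\in Z$, and with $F_b$ if $[ub]\in Z$. Define $\widetilde\Gamma$ in the same way. By Lemma 5.2.1, $\Gamma$ and $\widetilde\Gamma$ agree on $N-\operatorname{int}Z$, and each of $\Gamma\cap Z$ and $\widetilde\Gamma\cap\widetilde Z$ is connected or empty.

The connected set $\Gamma$ contains a point of $F_a-Z$ and a point of $F_b-Z$. Let $\gamma$ be a path in $\Gamma$ between them. The part of $\gamma$ in $Z$ is bounded by an even number of points of $\Gamma\cap\partial Z$. So there is a chain $\widetilde\gamma$ in $\widetilde\Gamma$ that has the same boundary as $\gamma$ and agrees with it outside $Z$.

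Identify $\widetilde Z$ with $Z$ by a homeomorphism that fixes the boundary. The cycles $S+\widetilde S$ and $\gamma+\widetilde\gamma$ lie in the ball $Z$, so they bound there. Since $Z$ misses $\partial\gamma$ and $c$, we get
$$S\cdot\gamma=\widetilde S\cdot\gamma=\widetilde S\cdot\widetilde\gamma.$$

*Step 3: collapsing $Z$.* Put
$$\overline F=F_v/(F_v\cap Z)=\widetilde F_v/(\widetilde F_v\cap\widetilde Z),$$
where nothing is collapsed if these intersections are empty. This space is contractible. Let $z\in\overline F$ be the image of $[uv]$.

If $[uv]\in Z$, the preimage of $F_v\cap Z$ in $\widehat F_v$ is $\mathbb F_p$-acyclic by Lemma 5.2.2. Otherwise the preimage is empty or consists of two contractible pieces. In either case, collapse each of its components to a point. The result is a double cover $\Phi$ of $\overline F$ branched at $z$, with the same $\mathbb F_p$-homology as $\widehat F_v$. By (3), $H_1(\Phi;\mathbb F_p)\ne0$.

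Since $\overline F$ is contractible, $H_1(\overline F-z;\mathbb F_2)$ is generated by cycles in a small punctured neighborhood of $z$. These cycles lie in $F_v-Z-[uv]$. So $\Phi$ is determined by the intersection numbers compared in Step 2.

These numbers are not all zero, since otherwise $\Phi$ would be the contractible space $\overline F\vee\overline F$. By Steps 1 and 2, every path from $a$ to $b$ in $\widetilde F_u$ then passes through $v$. We can therefore form the cover $\widetilde\Phi$ of $\overline F$ in the same way from $\widetilde W$. It has the same branch point by Lemma 5.2.1 (3), and the same monodromy by Step 2. Hence $\widetilde\Phi\cong\Phi$, and (3) applied in $\widetilde W$ finishes the proof. $\Box$

*Proof of Main Theorem 4.2.2 (2).* Fix an even $n>5m$. For a prime $p>81^m$, call a lock of length $n$ a *$p$-lock* if $p$ divides the determinants of all its knots.

Apply a ball move of size $m$ to a slab with a $p$-lock. By the remark after (3), no vertex of the lock has its shadow contained in $Z$. In particular, all vertices of the lock survive.

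Suppose that an edge of the lock between levels $i$ and $i+1$ is lost. By Lemma 5.2.3 an edge between levels $i+1$ and $i+2$ is lost, and so on around the cycle. Lost edges lie in $Q$, so $Q$ contains a vertex from each of the $n$ levels. But $Q$ has at most $5m$ vertices. Hence no edge of the lock is lost, and by Lemma 5.2.3 the lock is still a $p$-lock.

The primes $p>81^m$ for which $K$ contains a $p$-lock thus form a finite set that depends only on the class of $K$. Every such prime occurs for some $K$, by Proposition 4.3.2 applied to the $(2,p)$ torus knot. So there are infinitely many classes. $\Box$

**5.2.4 Remark.** The invariance arguments concern a single slab, and Proposition 4.3.2 changes only two slices. So the Main Theorem also holds when time is an interval with at least three slabs. The two end slices may be free, or both may be fixed to be $J_0$.

## 6 Concluding remarks

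We have shown that the moves of Ambjørn, Jurkiewicz and Loll are ergodic in dimension 3 and fail to be ergodic in dimension 4. A 4-dimensional simulation that uses them samples one class of causal triangulations, while the partition function is defined as a sum over all classes. The obstruction is local: the lock of Proposition 4.3.2 fits inside a single prism $\Delta\times I$.

This does not show that any measured quantity is wrong. The class that is sampled may have the same continuum limit as the full ensemble, and we have proved nothing about that limit.

Several questions remain. In which phases do the sampled class and the full ensemble have different free energies? How many simplices does the smallest lock need? Are all lock-free triangulations of $S^3\times S^1$ with $T$ slabs equivalent? Can ergodicity be restored by finitely many moves whose supports are not balls in each slab?
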